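\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\y}{\mathbf y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sump}{\sideset{}{'}\sum}

\title[Mean values and the distribution of $\sigma(n)$ to large moduli]{Mean values over pairs of characters and the distribution of the sum of divisors to moduli of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25; Secondary 11L40, 11N35, 11N37, 11N69}
\keywords{multiplicative function, mean values, large sieve, weak equidistribution, sum of divisors, sum of proper divisors}

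\begin{document}

\begin{abstract}
We bound the mean values of the multiplicative functions $\chi(n)\psi(\sigma(n))$ over smooth numbers, on average over pairs of Dirichlet characters to a common prime modulus. As an application, we obtain an asymptotic formula for the number of $n\le x$ with $\sigma(n)\equiv bn+a \pmod q$. It holds for almost all primes $q\le x^{1/6-\epsilon}$, simultaneously for all $a$ and $b$ coprime to $q$. In particular, for these $q$ the sum of proper divisors $s(n)$, sampled over composite $n\le x$, is equidistributed among the coprime residue classes mod $q$. Lebowitz-Lockard, Pollack and Singha Roy proved equidistribution of $s(n)$ for primes $q\le(\log x)^K$, showed that it fails slightly beyond $x^{1/2}$, and asked for the correct range.
\end{abstract}

\maketitle

\section{Introduction}

The distribution of an integer-valued multiplicative function $g$ among the coprime residue classes mod $q$ is governed by the mean values of the functions $\psi(g(n))$, where $\psi$ is a Dirichlet character. For fixed $q$, this underlies Narkiewicz's theory of weak equidistribution \cite{Nar} and \'Sliwa's work \cite{Sli} on the sum-of-divisors function $\sigma(n)$. Several recent papers \cite{LPR, PSR22, PSR23, SR} allow $q$ to grow with the bound $x$ on the inputs. In particular, Singha Roy \cite{SR} obtains uniform versions of \'Sliwa's results from a new mean value estimate. In all of these papers, $q$ is at most a fixed power of $\log x$.

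One such result concerns $s(n)=\sigma(n)-n$. Lebowitz-Lockard, Pollack and Singha Roy \cite[Theorem 1.3]{LPR} show that for each fixed $K$,
\begin{equation}\label{eq:LPR}
\#\{n\le x:\ n\text{ composite},\ s(n)\equiv a \ (\mathrm{mod}\ q)\}\sim \frac xq \qquad (x\to\infty),
\end{equation}
uniformly in primes $q\le(\log x)^K$ and in all $a$. They ask for the correct range of uniformity, noting that \eqref{eq:LPR} fails once $q\ge x^{1/2}(\log x)^3$.

The Siegel--Walfisz theorem is not the only obstacle here. Even the Generalized Riemann Hypothesis equidistributes the largest prime factor of $n$ only when that prime exceeds about $q^2$. For a suitable constant $C$, the other $n\le x$ number more than $x/q$ as soon as $q>\exp(C\sqrt{\log x\log\log x})$, and they form a positive proportion when $q$ is a power of $x$. They lead to the sums $\sum_{p\le y}\chi(p)\psi(p+1)$ with $y$ far smaller than $q$. Our first theorem controls their total effect.

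Write $\cQ$ for the set of primes in $(Q,2Q]$. A dash on a sum over $\chi,\psi$ means that both characters are nonprincipal mod $q$.

\begin{thm}\label{thm:mean}
Fix $\epsilon\in(0,1]$. For each large $Q$ there is a set $\cG\subset\cQ$, with $\#(\cQ\setminus\cG)\ll Q/(\log Q)^2$, having the following property. Let $f$ be a multiplicative function with $|f|\le1$ and with $f(p)=0$ for all primes $p>Q^{2+\epsilon/5}$. Then for $x\ge Q^{6+3\epsilon}$,
\[
\sum_{q\in\cG}\ \sump_{\chi,\psi}\ \Big|\sum_{n\le x}f(n)\chi(n)\psi(\sigma(n))\Big|\ll_\epsilon x\Big(\frac Q{\log Q}\Big)^{3/2}.
\]
\end{thm}

The trivial bound is $xQ^3/\log Q$, and our application needs $o(xQ^{3/2}/\log Q)$. There are two difficulties in reaching it.

First, the points $(n,\sigma(n))$ with $n\le U$ are $U$ points in a box of area about $U^2$. At this density even an ideal large sieve inequality just fails. We gain because, when $n$ is a product of $j$ primes of size $y$, the point $(n,\sigma(n))$ lies in a strip that is thinner than the box by a factor $y/C^j$. The gain disappears when some power of $y$ is close to $Q^{3/2}$, but such $y$ turn out to be rare enough.

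Second, the ideal large sieve inequality is false, since rational points of the plane with a common denominator cluster along rational lines. We replace it by an inequality with a mixed norm (Proposition \ref{prop:LS}).

We turn to the applications. Let $q$ be prime and let $a,b$ be coprime to $q$. Let $N(x;q,a,b)$ be the number of $n\le x$ satisfying
\begin{equation}\label{eq:cong}
\sigma(n)\equiv bn+a\pmod q.
\end{equation}
Let $m_0\in[1,q-1]$ be defined by $bm_0\equiv a\pmod q$. If it happens that $\sigma(m_0)\equiv a \pmod q$, then $m_0p$ satisfies \eqref{eq:cong} for every prime $p\nmid m_0$. Accordingly, we put
\[
R(x;q,a,b)=\begin{cases}\pi(x/m_0)&\text{if }\sigma(m_0)\equiv a\pmod q,\\ 0&\text{otherwise.}\end{cases}
\]
Our main result says that for almost all prime moduli up to a power of $x$, this family is the only source of bias.

\begin{thm}\label{thm:main}
Fix $\theta\in(0,1/6)$, and let $\exp(\sqrt{\log x})\le Q\le x^\theta$. After removing $O(Q/(\log Q)^{5/4})$ primes from $(Q,2Q]$, we have
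\begin{equation}\label{eq:main}
N(x;q,a,b)=(1+o(1))\frac xq+R(x;q,a,b)\qquad(x\to\infty),
\end{equation}
uniformly in $Q$, in the remaining primes $q\in(Q,2Q]$, and in all $a,b$ coprime to $q$.
\end{thm}

For smaller moduli no primes need be removed. The next result is much easier. Its range is essentially the one in which the $q^2$-smooth numbers can be ignored, and its proof uses no information on the zeros of $L$-functions.

\begin{thm}\label{thm:every}
The estimate \eqref{eq:main} holds, uniformly in $a,b$ coprime to $q$, whenever $q$ is prime, $\log q/\log\log x\to\infty$, and $q\le\exp(\frac13\sqrt{\log x\log\log x})$.
\end{thm}

The case $b=1$ addresses the question from \cite{LPR}.

\begin{thm}\label{thm:s}
Fix $\theta\in(0,1/6)$. For each large $x$ there is a set $\mathcal E_x$ of primes, all larger than $\exp(\frac13\sqrt{\log x\log\log x})$, with
\[
\#(\mathcal E_x\cap[1,Z])\ll \pi(Z)/(\log Z)^{1/4}\qquad(Z\ge2),
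\]
such that \eqref{eq:LPR} holds uniformly in primes $q\le x^\theta$ outside $\mathcal E_x$ and in all $a$ coprime to $q$.
\end{thm}

Thus, for almost all prime moduli, the range of weak equidistribution of $s(n)$ is a power of $x$, with exponent between $1/6$ and $1/2$. We do not determine the exponent, we do not show that $\mathcal E_x$ can be taken empty, and we do not treat the class $a\equiv0$. Subsection \ref{subsec:opt} discusses the limits on the exponent.

The congruence studied in \cite{SR} is \eqref{eq:cong} with $b=0$. No polynomial range is expected there, because a single popular value of $\sigma$ can overfill a residue class. This is pointed out for Euler's function in \cite{LPR}, and totients $m$ with more than $m^{1-\epsilon}$ preimages have since been announced in \cite{OAI}.

Exponential and character sums with $s(n)$ were studied in \cite{BBS, BL}. For the large sieve in several variables see Gallagher \cite{Gal} and Zhao \cite{Zhao}. Raising a short sum to a high power before applying the large sieve is a standard device in the tradition of Linnik. Our treatment of integers with a very large prime factor follows the outline of \cite{LPR}, although Lemma \ref{lem:regular} is needed to make it work when $q$ is a power of $x$.

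\subsection*{Notation and conventions}
The letters $p,q,\ell,P$ denote primes. We write $P(n)$ and $P^-(n)$ for the largest and least prime factors of $n$, with $P(1)=1$. The $k$th largest prime factor, counted with multiplicity, is $P_k(n)$; it is $1$ if there is no such factor. The \textsf{$z$-smooth part} of $n$ is its largest divisor $d$ with $P(d)\le z$, and $\Psi(x,z)$ counts the $n\le x$ with $P(n)\le z$. We put $e(u)=\exp(2\pi iu)$ and $\log_2=\log\log$. Implied constants may depend on $\epsilon$ and $\theta$, and $C$ denotes a constant that may change from line to line. We use the upper bound sieve, the Brun--Titchmarsh inequality and the classical large sieve in their standard forms \cite{IK}.

\section{Mean values over pairs of characters: Proof of Theorem \ref{thm:mean}}\label{sec:mean}

Put $L=\log Q$. For a quantity $G$ depending on $q,\chi,\psi$, write
\[
\av G=Q^{-3/2}\sum_{q\in\cG}\ \sump_{\chi,\psi}G,
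\]
so that $\av1\le4Q^{3/2}$. With $F(n)=f(n)\chi(n)\psi(\sigma(n))$, we must show that
\[
\av{\Big|\sum_{n\le x}F(n)\Big|}\ll xL^{-3/2}.
\]

A \textsf{scale} is a number $y\in\{2,4,8,\dots\}$ with $y\le Q^{2+\epsilon/4}$. Let $\cP_y$ be the set of primes in $(y/2,y]$. Every prime with $f(p)\ne0$ lies in some $\cP_y$. Put
\[
t=t(y)=\frac{\log y}L,\qquad \Delta=\Delta(y)=\min_{j\in\Z}\Big|j\log y-\frac32L\Big|,
\]
and
\[
w(y)=\begin{cases}L^{2/5}\exp(-t\Delta/11)/\log y&\text{if }t\le1/4,\\
L^{1/2}\exp(-t\Delta/11)/\log y&\text{if }1/4<t\le1,\\
Q^{-\epsilon/220}&\text{if }t>1.\end{cases}
\]
The following moment estimate is proved in Section \ref{sec:LS}.

\begin{lem}\label{lem:moment}
There is a set $\cG\subset\cQ$, with $\#(\cQ\setminus\cG)\ll Q/L^2$, having the following property. Let $y$ be a scale, let $|c_p|\le1$, and put
\begin{equation}\label{eq:S}
S=S(\chi,\psi)=\sum_{p\in\cP_y}c_p\,\chi(p)\psi(p+1).
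\end{equation}
Then, uniformly for $6+\epsilon\le T\le11$,
\[
\av{|S|^{T/t}}^{t/T}\ll L^{2t/T}\,y\,w(y).
\]
\end{lem}

We first note that the weights are small on average. For $\tau>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(\tau):=\sum_{y:\ t(y)\ge\tau}w(y)\ll L^{-1/2}+\min\big(\tau^{-2}L^{-3/5},\ L^{2/5}\log L\big).
\end{equation}
Indeed, suppose that $t\le1$ and that $j$ attains the minimum defining $\Delta$. Then $1\le jt\le2$, so $t\Delta\ge|\log y-3L/(2j)|$. Summing first over $y$ and then over $j\le2/\tau$ gives
\[
\sum_{y:\ \tau\le t\le1}\exp(-t\Delta/11)\ll1/\tau.
\]
Now \eqref{eq:Lambda} follows, since $\log y=tL$ and $\sum_y1/\log y\ll\log L$.

To separate variables we use a standard identity. If $Z\ge1$ and $Z_0\ge2$, there is a function $g$ such that
\begin{equation}\label{eq:cutoff}
\one_{n\le Z}=\int_{\mathbb R}g(v)n^{iv}\,dv\quad\text{for all integers }1\le n\le Z_0,\qquad\int_{\mathbb R}|g|\ll\log Z_0.
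\end{equation}
To see this, we may suppose that $Z\le Z_0$ is an integer. Apply Fourier inversion to the even trapezoidal function that equals $1$ on $[0,\log Z]$ and vanishes beyond $\log(Z+1)$. Its transform is $\ll\min(\log Z_0,1/|v|,Z_0/v^2)$.

For a tuple $\y=(y_1,\dots,y_r)$ of scales, put $t(\y)=\sum_it(y_i)$, $w(\y)=\prod_iw(y_i)$, and
\[
\Sigma(\y,Z)=\sum_{\substack{p_i\in\cP_{y_i}\ (1\le i\le r)\\p_1\cdots p_r\le Z}}F(p_1)\cdots F(p_r).
\]
This sum vanishes unless $Q^{t(\y)}\le2^rZ$.

Suppose that $t(\y)\le T$, where $6+\epsilon\le T\le11$. By \eqref{eq:cutoff} with $Z_0=Q^{11}$, the sum $\Sigma(\y,Z)$ is an integral of products of $r$ sums of the form \eqref{eq:S}, with $c_p=f(p)p^{iv}$. Apply H\"older's inequality with the exponents $T/t(y_i)$, giving the leftover exponent to the constant function $1$. Lemma \ref{lem:moment} then yields
\begin{equation}\label{eq:holder}
\av{|\Sigma(\y,Z)|}\ll L^3\,C^r\,Q^{t(\y)+(T-t(\y))/4}\,w(\y).
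\end{equation}

Let $F_0$ be the multiplicative function with $F_0(p^k)=F(p)^k/k!$, and write $F=F_0*H$. Then
\[
H(p^k)=\sum_{i=0}^kF(p^{k-i})\frac{(-F(p))^i}{i!},
\]
so that $H(p)=0$ and $|H(p^k)|\le3$. The sum of $3^{\omega(d)}d^{-3/4}$ over squarefull $d$ converges. Since $x\ge Q^{6+3\epsilon}$, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\av{\Big|\sum_{n\le X}F_0(n)\Big|}\ll XL^{-3/2}+X^{3/4}Q^{(6+2\epsilon)/4+o(1)}
\end{equation}
uniformly for $X\ge1$.

By the definition of $F_0$,
\[
\sum_{n\le X}F_0(n)=\sum_{J\ge0}\frac1{J!}\sum_{\y=(y_1,\dots,y_J)}\Sigma(\y,X).
\]
Call $\y$ \textsf{short} if $t(\y)<6+2\epsilon$, and \textsf{long} otherwise. For short tuples, use \eqref{eq:holder} with $T=6+2\epsilon$, together with $Q^{t(\y)}\le2^JX$. Their contribution is
\[
\ll L^3X^{3/4}Q^{(6+2\epsilon)/4}\exp\Big(C\sum_yw(y)\Big).
\]
By \eqref{eq:Lambda} the exponential is $Q^{o(1)}$, so this is acceptable in \eqref{eq:goal}.

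For the long tuples, put $\tau_r=\epsilon r^{-11/10}/11$, so that $\sum_{r\ge1}\tau_r<\epsilon$. Call an $r$-tuple $\y$ \textsf{admissible} if $6+\epsilon\le t(\y)\le11$ and $t(y_i)\ge\tau_r$ for all $i$.

Every long tuple has an admissible subtuple. Indeed, list its values of $t$ as $t_1\ge t_2\ge\cdots$, and let $r_0$ be least with $t_1+\dots+t_{r_0}\ge6+\epsilon$. If $t_r<\tau_r$ for all $r\ge r_0$, the tuple would be short. So there is a least $r\ge r_0$ with $t_r\ge\tau_r$. For this $r$ we have $t_1+\dots+t_r\le6+2\epsilon+t_r\le11$, and the $r$ largest entries are admissible.

We fix the primes outside the admissible subtuple, and call their product $v$. There are $\binom Jr$ possible positions for the subtuple, and each $v$ comes from at most $(J-r)!$ ordered tuples of primes. Also, $\Sigma(\y,X/v)=0$ unless $v\le2^rXQ^{-t(\y)}$. By \eqref{eq:holder} with $T=t(\y)$, the long tuples therefore contribute at most
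\begin{equation}\label{eq:long}
\sum_{r\ge1}\frac1{r!}\sum_{\y}\sum_{v\ge1}\av{|\Sigma(\y,X/v)|}\ll XL^3\sum_{r\ge1}\frac{C^r}{r!}\sum_{\y}w(\y),
\end{equation}
where $\y$ now runs over the admissible $r$-tuples. The $r$th term of the last sum is at most $(C\Lambda(\tau_r)/r)^r$. There are three ranges of $r$.
\begin{itemize}
\item If $r\le8$, some entry $y$ has $t\ge3/4+\epsilon/8$. Then either $t>1$ or $\Delta\ge\epsilon L/4$, so $w(y)\ll Q^{-\epsilon/220}$. These terms contribute $O(LQ^{-\epsilon/220})$.
\item If $9\le r<90$, then $\Lambda(\tau_r)\ll L^{-1/2}$. These terms contribute $O(L^{-9/2})$.
\item For every $r$, considering $r\le L^{5/11}$ and $r>L^{5/11}$ separately in \eqref{eq:Lambda} gives $\Lambda(\tau_r)/r\ll L^{-3/55}\log L\ll L^{-1/20}$. So the terms with $r\ge90$ contribute $O(L^{-9/2})$.
\end{itemize}
Hence \eqref{eq:long} is $O(XL^{-3/2})$. This proves \eqref{eq:goal}, and Theorem \ref{thm:mean} follows once Lemma \ref{lem:moment} is established.

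\section{Proof of Lemma \ref{lem:moment}: the large sieve in a thin strip}\label{sec:LS}

\subsection{A large sieve inequality with a mixed norm}

We group the pairs of characters according to their product $\vartheta=\chi\psi$.

\begin{prop}\label{prop:LS}
Let $1\le V\le U\le QV$. Let $\alpha\colon\Z^2\to\mathbb C$ be supported on the pairs $(m,n)$ with $|m|\le U$ and $|n-m|\le V$. Put $A(\chi,\psi)=\sum_{m,n}\alpha(m,n)\chi(m)\psi(n)$. Then
\begin{multline*}
\sum_{q\in\cQ}\ \sum_{\vartheta\bmod q}\Big(\sump_{\chi\psi=\vartheta}|A(\chi,\psi)|^4\Big)^{1/2}\\
\ll L^{1/2}(Q^3+UV)\|\alpha\|_2^2+Q^{-1/2}(Q^2+V)\sum_k\Big|\sum_m\alpha(m,m+k)\Big|^2.
\end{multline*}
\end{prop}

\begin{proof}
For $\xi\in\F_q^2$, and for a line $\lambda\subset\F_q^2$ through the origin, put
\[
\widehat\alpha_q(\xi)=\sum_{m,k}\alpha(m,m+k)\,e\Big(\frac{m\xi_1+k\xi_2}q\Big),\qquad M_q(\lambda)=\sum_{\xi\in\lambda\setminus\{0\}}|\widehat\alpha_q(\xi)|^2.
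\]

\emph{Step 1: passing to additive characters.} For $u\in\F_q^\times$, let
\[
B_\vartheta(u)=\sum_{c\ne0}\overline\vartheta(c)\,\widehat\alpha_q(c(1+u),cu).
\]
Suppose that $\chi,\psi$ are nonprincipal and $\chi\psi=\vartheta$. Expanding both characters by Gauss sums gives
\[
|A(\chi,\psi)|=\frac1q\Big|\sum_{u\ne0}\overline\psi(u)B_\vartheta(u)\Big|.
\]
By the Hausdorff--Young inequality on $\F_q^\times$,
\[
\Big(\sump_{\chi\psi=\vartheta}|A(\chi,\psi)|^4\Big)^{1/2}\le q^{-3/2}\Big(\sum_u|B_\vartheta(u)|^{4/3}\Big)^{3/2}.
\]
The vectors $(1+u,u)$ span distinct lines $\lambda_u$, and $\sum_\vartheta|B_\vartheta(u)|^2\le qM_q(\lambda_u)$ by orthogonality. Minkowski's inequality now gives
\begin{equation}\label{eq:HY}
\sum_\vartheta\Big(\sump_{\chi\psi=\vartheta}|A(\chi,\psi)|^4\Big)^{1/2}\le q^{-1/2}\Big(\sum_\lambda M_q(\lambda)^{2/3}\Big)^{3/2}.
\end{equation}

Let $\lambda_0$ be the line $\xi_1=0$. The classical large sieve gives
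\[
\sum_{q\in\cQ}M_q(\lambda_0)\ll(Q^2+V)\sum_k\Big|\sum_m\alpha(m,m+k)\Big|^2,
\]
which accounts for the second term of the proposition. It remains to prove that
\begin{equation}\label{eq:mixed}
\sum_{q\in\cQ}\Big(\sum_{\lambda\ne\lambda_0}M_q(\lambda)^{2/3}\Big)^{3/2}\ll(QL)^{1/2}(Q^3+UV)\|\alpha\|_2^2.
\end{equation}

\emph{Step 2: weights for the lines.} Put $\rho=\sqrt{U/V}\in[1,\sqrt Q]$, and give $\mathbb R^2$ the norm $\|h\|=\max(\rho|h_1|,|h_2|/\rho)$. Its unit ball has area $4$. The lattice $\Gamma_\lambda=\{h\in\Z^2:h\bmod q\in\lambda\}$ has determinant $q$. Let $\mu_\lambda$ be its first minimum, and put $W_\lambda=\sqrt q/\mu_\lambda$. By Minkowski's theorem, $W_\lambda\ge1$. We claim that
\begin{equation}\label{eq:W}
\sum_{\lambda\ne\lambda_0}W_\lambda^2\ll QL.
\end{equation}

The lines with $\mu_\lambda>\sqrt Q$ contribute $O(Q)$. Suppose that $\lambda\ne\lambda_0$ and $\mu_\lambda\le D\le\sqrt Q$. Nonzero vectors of $q\Z^2$ have norm at least $q/\rho>\sqrt Q$. So a shortest vector $h$ of $\Gamma_\lambda$ is nonzero mod $q$. It therefore determines $\lambda$, and it has $h_1\ne0$. There is no such $h$ if $D<\rho$, and otherwise there are at most $2(D/\rho)(2D\rho+1)\le6D^2$ of them. Summing dyadically proves \eqref{eq:W}.

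\emph{Step 3: a weighted large sieve.} Consider the pairs $(q,\xi)$ with $q\in\cQ$ and $\xi\in\F_q^2\setminus\{0\}$. Call $(q',\xi')$ a \textsf{neighbour} of $(q,\xi)$ if
\[
\frac\xi q-\frac{\xi'}{q'}\in\Big[-\frac1{4U},\frac1{4U}\Big]\times\Big[-\frac1{4V},\frac1{4V}\Big]\pmod{\Z^2}.
\]
Let $n(q,\xi)\ge1$ be the number of neighbours of $(q,\xi)$.

Take a Schwartz function $\Phi\ge0$, with $\Phi\ge1$ on $[-1,1]$ and with $\widehat\Phi$ supported in $[-1/4,1/4]$. Insert the weight $\Phi(m/U)\Phi(k/V)$ and apply Poisson summation. For arbitrary complex numbers $c(q,\xi)$, this gives
\[
\sum_{|m|\le U,\ |k|\le V}\Big|\sum_{q,\xi}c(q,\xi)\,e\Big(\frac{m\xi_1+k\xi_2}q\Big)\Big|^2\ll UV\sum_{q,\xi}n(q,\xi)|c(q,\xi)|^2.
\]
By duality,
\begin{equation}\label{eq:dual}
\sum_{q,\xi}\frac{|\widehat\alpha_q(\xi)|^2}{n(q,\xi)}\ll UV\|\alpha\|_2^2.
\end{equation}

Now fix $(q,\xi)$ with $\xi\in\lambda$, and fix an integer representative of $\xi$. Each neighbour has a representative $\xi'$ for which $h=q'\xi-q\xi'$ satisfies $\|h\|\le D:=Q^2/\sqrt{UV}$. This $h$ lies in $\Gamma_\lambda$. It determines $q'$ mod $q$, hence $q'$, and hence $\xi'$. The standard bound for the number of points of a planar lattice in a box gives $n(q,\xi)\ll1+D/\mu_\lambda+D^2/q$. Therefore
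\[
UV\,n(q,\xi)\ll UV+Q^{3/2}\sqrt{UV}\,W_\lambda+Q^3\ll(Q^3+UV)W_\lambda,
\]
and \eqref{eq:dual} becomes
\begin{equation}\label{eq:weighted}
\sum_{q\in\cQ}\sum_\lambda\frac{M_q(\lambda)}{W_\lambda}\ll(Q^3+UV)\|\alpha\|_2^2.
\end{equation}

Finally, H\"older's inequality gives
\[
\Big(\sum_{\lambda\ne\lambda_0}M_q(\lambda)^{2/3}\Big)^{3/2}\le\Big(\sum_{\lambda\ne\lambda_0}W_\lambda^2\Big)^{1/2}\sum_\lambda\frac{M_q(\lambda)}{W_\lambda}.
\]
So \eqref{eq:mixed} follows from \eqref{eq:W} and \eqref{eq:weighted}.
\end{proof}

\subsection{The set $\cG$}

Write $N_y=\#\cP_y\ll y/\log y$. For a scale $y<Q^{3/4}$, put $k=\lceil1/t\rceil$, so that $Q\le y^k\le Q^2$. Let $C_q(y)$ count the tuples $(p_1,\dots,p_k,p_1',\dots,p_k')\in\cP_y^{2k}$ for which $q$ divides
\begin{equation}\label{eq:det}
\prod_{i=1}^k(p_i+1)p_i'-\prod_{i=1}^kp_i(p_i'+1).
\end{equation}

No prime in $\cP_y$ divides $p+1$ for any $p\in\cP_y$. So the fraction $\prod_i(p_i+1)/\prod_ip_i$ is in lowest terms, and \eqref{eq:det} vanishes only when the $p_i'$ are a permutation of the $p_i$. Otherwise \eqref{eq:det} is a nonzero integer of size at most $y^{3k}\le Q^6$, and it has at most six prime factors in $\cQ$. Hence
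\[
\sum_{q\in\cQ}C_q(y)\le Q\,k!\,N_y^k+6N_y^{2k}\le7\,k!\,(yN_y)^k.
\]

We let $\cG$ be the set of $q\in\cQ$ such that $C_q(y)\le L^3Q^{-1}k!\,(yN_y)^k$ for all scales $y<Q^{3/4}$. There are $O(L)$ scales, so $\#(\cQ\setminus\cG)\ll Q/L^2$.

Let $q\in\cG$, let $\vartheta$ be a character mod $q$, and let $y<Q^{3/4}$. Substituting $\chi=\vartheta\overline\psi$ and using orthogonality in $\psi$, we find that
\begin{equation}\label{eq:slice}
\sum_{\chi\psi=\vartheta}|S(\chi,\psi)|^{2k}\le qC_q(y)\le2L^3k!\,(yN_y)^k.
\end{equation}

\subsection{Proof of Lemma \ref{lem:moment}}

We begin with the fourth moment. The congruences $p_1p_2\equiv p_3p_4$ and $(p_1+1)(p_2+1)\equiv(p_3+1)(p_4+1)$ force $\{p_1,p_2\}\equiv\{p_3,p_4\}\pmod q$. So for every prime $q$ and every $y\ge2$,
\begin{equation}\label{eq:fourth}
\sum_{\chi,\psi\bmod q}|S(\chi,\psi)|^4\le2q^2N_y^2(1+y/q)^2.
\end{equation}

Suppose first that $t>1$. Then \eqref{eq:fourth} gives $\av{|S|^4}\ll Q^{-1/2}y^4$. Put $\nu=3+\epsilon/10$. Since $t\le2+\epsilon/4$, we have $\nu\le T/t$. By H\"older's inequality,
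\[
\av{|S|^\nu}\le\av1^{1-\nu/4}\av{|S|^4}^{\nu/4}\ll Q^{-\epsilon/20}y^\nu.
\]
As $|S|\le y$ and $t/T\ge1/11$, the lemma follows in this case.

Now let $t\le1$. We shall find an integer $\nu$, with $\nu t\le6$ in all cases and $\nu t\le19/4$ when $t\le1/4$, such that
\begin{equation}\label{eq:nu}
\av{|S|^\nu}\le L^2\exp(-\Delta)\Big(\frac{Cy\sqrt L}{\log y}\Big)^\nu.
\end{equation}
This suffices. Indeed, together with $|S|\ll y/\log y$, it gives
\[
\av{|S|^{T/t}}^{t/T}\ll L^{2t/T}\exp(-t\Delta/T)\,L^{\nu t/(2T)}\frac y{\log y}.
\]
Here $\nu t/(2T)\le1/2$ in all cases, and $\nu t/(2T)\le2/5$ when $t\le1/4$.

If $3/4\le t\le1$, take $\nu=4$. By \eqref{eq:fourth},
\[
\av{|S|^4}\ll Q^{3/2}N_y^2\ll\exp(-\Delta)\,y^4/(\log y)^2,
\]
which implies \eqref{eq:nu}.

If $t<3/4$, take $j=\lceil3/(2t)\rceil\ge3$, $k=\lceil1/t\rceil$ and $\nu=2j+k$. Then $\nu t\le4+3t$, and $\nu=8$ when $2/3<t<3/4$. So $\nu t$ obeys the required bounds.

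Write $S^j=A(\chi,\psi)$, where $\alpha$ is supported on the points
\[
(m,n)=\big(p_1\cdots p_j,\ (p_1+1)\cdots(p_j+1)\big),\qquad p_i\in\cP_y.
\]
Then $\|\alpha\|_2^2\le j!\,N_y^j$. On the support of $\alpha$,
\[
0\le n-m\le(y+1)^j-y^j\le3^jy^{j-1}.
\]
So Proposition \ref{prop:LS} applies with $U=(3y)^j$ and $V=U/y$.

The difference $n-m$ is strictly increasing in $p_1$, so the last sum in that proposition is at most $N_y^{2j-1}$. Since $y^{j-1}<Q^{3/2}\le y^j$, the second term of the proposition is $\ll3^jQ^3N_y^j$. The same inequalities give
\[
Q^3+UV\le9^jQ^{3/2}y^j\Big(\frac{Q^{3/2}}{y^j}+\frac{y^{j-1}}{Q^{3/2}}\Big)\le2\cdot9^jQ^{3/2}y^j\exp(-\Delta).
\]
Hence
\[
\sum_{q\in\cQ}\sum_\vartheta\Big(\sump_{\chi\psi=\vartheta}|S|^{4j}\Big)^{1/2}\ll L^{1/2}Q^{3/2}\exp(-\Delta)\,9^jj!\,(yN_y)^j.
\]

Apply the Cauchy--Schwarz inequality for each $q$ and $\vartheta$, and then use \eqref{eq:slice}. We obtain
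\[
\av{|S|^{2j+k}}\ll L^2\exp(-\Delta)\,9^jj!\,(yN_y)^j\,\big(k!\,(yN_y)^k\big)^{1/2}.
\]
Since $j,k\le3L/\log y$ and $N_y\ll y/\log y$, this gives \eqref{eq:nu}. \qed

\section{Technical preparation for Theorems \ref{thm:main} and \ref{thm:every}}

Throughout this section $x\to\infty$, the prime $q$ satisfies $q\le x^{1/6}$ and $\log x=q^{o(1)}$, and $a,b$ are coprime to $q$. All congruences are mod $q$, and all estimates are uniform in $a$ and $b$.

\begin{lem}\label{lem:easy}
\emph{(i)} For all but $o(x)$ integers $n\le x$, writing $m=n/P(n)$, we have
\[
q\nmid n\sigma(n),\qquad\sigma(n)\not\equiv a,\qquad\sigma(m)\not\equiv a,\qquad\sigma(m)\not\equiv bm.
\]
This part does not require $q\le x^{1/6}$.

\emph{(ii)} Only $o(x/q)$ solutions $n\le x$ of \eqref{eq:cong} have $q\mid n\sigma(n)$.
\end{lem}

\begin{proof}
If $q\mid\sigma(p^k)$, then either $k=1$ and $p\equiv-1$, or $k\ge2$ and $p^k>q/2$. Hence
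\begin{equation}\label{eq:recip}
\sum_{p^k\le x,\ q\mid\sigma(p^k)}\frac1{p^k}\ll\frac{\log x}q+\frac1{\sqrt q}=o(1).
\end{equation}
So all but $o(x)$ integers $n\le x$ have $q\nmid n\sigma(n)$. Discarding $o(x)$ more, we may assume that $P(n)>\log x$, that $n$ has a prime factor $\ell\in(\log_2x,\log x]$, and that $n$ has no repeated prime factor above $\log_2x$.

Put $n'=n/\ell$ and $m'=m/\ell=n'/P(n')$. The three congruences to be excluded are
\[
(\ell+1)\sigma(n')\equiv a,\qquad(\ell+1)\sigma(m')\equiv a,\qquad(\ell+1)\sigma(m')\equiv b\ell m'.
\]
Each is linear in $\ell$, and none holds identically, because $q\nmid\sigma(n')\sigma(m')$. As $\ell<q$, each $n'\le x/\log_2x$ gives at most three values of $n$. This proves (i).

For (ii), a solution $n=qn'$ has $\sigma(n')\equiv\sigma(n)\equiv a$. By (i) with $x/q$ in place of $x$, there are $o(x/q)$ of these. A solution with $q\mid\sigma(n)$ has $n\equiv-m_0$, and it is divisible by one of the $p^k$ in \eqref{eq:recip}. Each such $p^k$ gives at most $x/(qp^k)+1$ solutions. The total is at most $o(x/q)+\pi(x;q,-1)+O(\sqrt x)$, which is $o(x/q)$ by Brun--Titchmarsh.
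\end{proof}

\begin{lem}\label{lem:orth}
For any set $\cN$ of positive integers up to $x$, the number of $n\in\cN$ satisfying \eqref{eq:cong} is
\[
\frac{\#\cN}q+o\Big(\frac xq\Big)+O\Big(q^{-3/2}\sump_{\chi,\psi}\Big|\sum_{n\in\cN}\chi(n)\psi(\sigma(n))\Big|\Big).
\]
\end{lem}

\begin{proof}
Put $J(\chi,\psi)=\sum_{c\bmod q}\overline\chi(c)\overline\psi(bc+a)$. For the principal character $\chi_0$, we have $J(\chi_0,\chi_0)=q-2$. For nonprincipal $\chi$ and $\psi$, we have $J(\chi_0,\psi)=-\overline\psi(a)$ and $J(\chi,\chi_0)=-\overline\chi(-m_0)$, while $|J(\chi,\psi)|\le\sqrt q$ by the classical bound for Jacobi sums. So for units $u,v$ mod $q$, orthogonality gives
\[
\one_{v\equiv bu+a}=\frac q{(q-1)^2}-\frac{\one_{v\equiv a}+\one_{u\equiv-m_0}}{q-1}+\frac1{(q-1)^2}\sump_{\chi,\psi}J(\chi,\psi)\chi(u)\psi(v).
\]
Take $(u,v)=(n,\sigma(n))$, sum over the $n\in\cN$ with $q\nmid n\sigma(n)$, and apply Lemma \ref{lem:easy}.
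\end{proof}

If $n=mP$ with $P\nmid m$, then \eqref{eq:cong} reads
\begin{equation}\label{eq:linear}
(\sigma(m)-bm)P\equiv a-\sigma(m).
\end{equation}
Borrowing a term from \cite{APP}, we call $m$ \textsf{regular} if this holds identically in $P$, that is, if $m\equiv m_0$ and $\sigma(m)\equiv a$. We need to know that few terms of the progression $m_0$ mod $q$ are regular, even in a very short initial segment.

\begin{lem}\label{lem:regular}
Fix $\eta\in(0,1)$. Uniformly for $q^{1+\eta}\le M\le x$, the number of regular $m\le M$ is $o(M/q)$.
\end{lem}

\begin{proof}
Put $K=M/q\ge q^\eta$.

\emph{Step 1: numbers with a suitable factorization.} Let $z=q^\beta$ and $Z=q^\gamma$, where $0<\beta<\gamma<1/5$ are fixed. Say that $m$ has \textsf{type} $(z,Z)$ if $m=\ell gu$ with pairwise coprime factors satisfying
\[
z<\ell\le Z,\qquad g\ge Z^2,\qquad\ell g\le K\sqrt z,\qquad s(u)\le q/Z^5.
\]
We claim that only $o(K)$ regular $m\le M$ have type $(z,Z)$.

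For such an $m$, put $A\equiv a\sigma(g)^{-1}$ and $B\equiv m_0g^{-1}$. Then $(\ell+1)\sigma(u)\equiv A$ and $\ell u\equiv B$, so
\[
\ell(\ell+1)s(u)\equiv A\ell-B(\ell+1).
\]
Call $g$ \textsf{ambiguous} if it occurs with two primes $\ell_1>\ell_2$, and let $u_1,u_2$ be corresponding cofactors. Eliminating $A$, we find that
\[
v:=\ell_1\ell_2\big((\ell_1+1)s(u_1)-(\ell_2+1)s(u_2)\big)\equiv B(\ell_1-\ell_2).
\]
Thus
\[
gv\equiv m_0h\qquad\text{for some }1\le h\le Z\text{ and }|v|\le2q/Z^2.
\]
In particular, $q\nmid v$.

We count the ambiguous $g\in[G,2G)$, where $G\ge Z^2$. If $G\ge q$, each pair $(h,v)$ gives $O(G/q)$ values of $g$, for a total of $O(G/Z)$. If $G<q$, the nonzero integer $gv$ has size at most $4Gq/Z^2$ and lies in one of at most $Z$ classes mod $q$. So it takes $O(G/Z)$ values, and each of these has $q^{o(1)}$ divisors. It follows that the sum of $1/g$ over the ambiguous $g\le x$ is at most $q^{o(1)}/Z$.

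Given $\ell$ and $g$, the number of $m$ is at most $K/(\ell g)+1\le2K\sqrt z/(\ell g)$. If $g$ is not ambiguous, it determines $\ell$. So the total number of $m$ is
\[
\ll K\sqrt z\,\Big(\frac{q^{o(1)}}Z+\frac{\log x}z\Big)=o(K),
\]
as claimed.

\emph{Step 2: most $m$ have one of two types.} Fix $\delta\in(0,1/20)$, and put $z_i=q^{\eta\delta^{6-i}}$ for $0\le i\le5$. Thus $z_{i+1}=z_i^{1/\delta}$ and $z_5\le K^\delta$. All but $O(\delta K)+o(K)$ of the $m\le M$ with $m\equiv m_0$ have the following properties, the implied constant being absolute.
\begin{enumerate}
\item[(a)] $m$ has a prime factor in each of $(z_0,z_1]$, $(z_2,z_3]$ and $(z_4,z_5]$.
\item[(b)] The $z_5$-smooth part of $m$ is at most $K$.
\item[(c)] $p^2\nmid m$ for all $p\in(z_0,K]$.
\end{enumerate}
For (a), this is the upper bound sieve. For (b), the logarithms of the $z_5$-smooth parts sum to $O(K\log z_5+z_5\log x)=O(\delta K\log K)$. Property (c) fails for $O(K/z_0+\pi(K))$ values of $m$.

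Take an $m$ with these properties. Among the $z$-smooth parts of $m$, as $z$ varies, let $d$ be the largest that does not exceed $K$. By (b), $d$ is a multiple of the $z_5$-smooth part. If $m>d$, let $p=P^-(m/d)>z_5$. We shall use the elementary bound
\[
s(u)\ll\frac{u\log x}{P^-(u)}\qquad(1<u\le x,\ P^-(u)>\log x).
\]

Suppose first that $m=d$ or $dp>Kz_1^6$. Then $u=m/d$ satisfies $s(u)\ll q(\log x)/z_1^6$. Take a prime factor $\ell\in(z_0,z_1]$ of $m$, and put $g=d/\ell>z_4$. This shows that $m$ has type $(z_0,z_1)$.

Otherwise $dp\le Kz_1^6\le K\sqrt{z_2}$. Since $d>z_4>z_1^6$, we have $p<K$. So $p^2\nmid m$ by (c), and $dp>K$ by the maximality of $d$. Then $u=m/(dp)$ is less than $q$, and so $s(u)\ll q(\log x)/z_5$. Take a prime factor $\ell\in(z_2,z_3]$ of $m$, and put $g=dp/\ell>z_4$. This shows that $m$ has type $(z_2,z_3)$.

By Step 1, there are $O(\delta K)+o(K)$ regular $m\le M$. Since $\delta$ may be taken arbitrarily small, the lemma follows.
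\end{proof}

\begin{lem}\label{lem:regsum}
The number of $n=mP\le x$ with $P>P(m)$, $m$ regular and $m\ne m_0$ is $o(x/q)$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1/4)$. Every such $m$ exceeds $q$. The $m\le q^{1+\eta}$ contribute
\[
\ll\frac x{\log x}\sum_{1\le k\le q^\eta}\frac1{kq}\ll(\eta+o(1))\frac xq.
\]
By Lemma \ref{lem:regular}, the sum of $1/m$ over the regular $m\in(q^{1+\eta},x^{1-\eta}]$ is $o((\log x)/q)$. Each of these $m$ gives $O(x/(\eta m\log x))$ primes $P$, so together they contribute $o(x/q)$.

If $m>x^{1-\eta}$, then $P<x^\eta$, and we argue as in \cite{LPR}. Given $P$, we sieve the $m\le x/P$ with $m\equiv m_0$ by the primes in $(P,x^{1/4}]$ other than $q$. This leaves $O(x\log P/(qP\log x))$ values of $m$. Summing over $P$ gives $O(\eta x/q)$. Now let $\eta\to0$.
\end{proof}

\section{Distribution to almost all prime moduli: Proof of Theorem \ref{thm:main}}

Choose $\epsilon\in(0,1]$ with $\theta(6+3\epsilon)\le1$, and put $Y=Q^{2+\epsilon/5}\le x^{1/3}$. Let
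\[
E(X,q)=\max_{X'\le X}\ \max_{(c,q)=1}\Big|\pi(X';q,c)-\frac{\pi(X')}{q-1}\Big|.
\]
For $X\ge Y$, the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK} gives $\sum_{q\in\cQ}E(X,q)\ll X/(\log X)^4$. Define
\[
D(q)=\sum_{m\le x/Y}E(x/m,q)+q^{-3/2}\sump_{\chi,\psi}\Big|\sum_{\substack{n\le x\\P(n)\le Y}}\chi(n)\psi(\sigma(n))\Big|.
\]
This quantity does not depend on $a$ or $b$.

Apply Theorem \ref{thm:mean} with $f$ the indicator function of the $Y$-smooth numbers. Since $\log x\le L^2$, we obtain
\[
\sum_{q\in\cG}D(q)\ll\frac{x\log x}{L^4}+\frac x{L^{3/2}}\ll\frac x{L^{3/2}}.
\]
So $D(q)\le x/(qL^{1/4})$ for all but $O(Q/L^{5/4})$ primes $q\in\cQ$. We show that \eqref{eq:main} holds for each $q$ satisfying this inequality.

By Lemma \ref{lem:orth}, the solutions with $P(n)\le Y$ number
\begin{equation}\label{eq:smoothpart}
\frac{\Psi(x,Y)}q+o\Big(\frac xq\Big).
\end{equation}

Only $O(x/Y)=o(x/q)$ integers $n\le x$ have a repeated prime factor above $Y$. The remaining $n$ have the form $mP$ with $\max(Y,P(m))<P\le x/m$. We sort them according to the shape of \eqref{eq:linear}.

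\emph{Case 1: $m$ is regular.} By Lemma \ref{lem:regsum}, the $m\ne m_0$ contribute $o(x/q)$. If $m_0$ is regular, it contributes $\pi(x/m_0)+O(Y)$. So this case gives $R(x;q,a,b)+o(x/q)$ solutions.

\emph{Case 2: exactly one of $\sigma(m)-bm$ and $a-\sigma(m)$ is divisible by $q$.} Since $P>q$, there are no solutions.

\emph{Case 3: neither is divisible by $q$.} Then \eqref{eq:linear} confines $P$ to one coprime class. The number of solutions $P$ is $1/(q-1)$ times the number of primes in the range, with an error $O(E(x/m,q))$. By Lemma \ref{lem:easy}(i), only $o(x)$ integers $n$ fall under Cases 1 and 2. So this case gives
\[
\frac{x-\Psi(x,Y)+o(x)}{q-1}+O(D(q))
\]
solutions.

Adding these counts to \eqref{eq:smoothpart} proves \eqref{eq:main}. \qed

\section{Distribution to individual prime moduli: Proof of Theorem \ref{thm:every}}

Let $\cN=\{n\le x:P_4(n)>q^2\}$, and write $F(n)=\chi(n)\psi(\sigma(n))$. Only $O(x/q^2)$ integers $n\le x$ have a repeated prime factor above $q^2$. Hence
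\[
\sum_{n\in\cN}F(n)=\frac1{24}\sum_{m\le x}F(m)\sum_{\substack{p_1,\dots,p_4>\max(q^2,P(m))\\p_1p_2p_3p_4\le x/m}}F(p_1)\cdots F(p_4)+O\Big(\frac x{q^2}\Big).
\]

Fix $m$. Split the primes into dyadic ranges $\cP_{y_i}$, where $y_1y_2y_3y_4\le16x/m$, and separate the variables by \eqref{eq:cutoff} with $Z_0=16x$. For $y\ge q$, the right side of \eqref{eq:fourth} is $O(y^4)$. So by H\"older's inequality, the absolute value of the inner sum, summed over all $\chi,\psi$, is $O((\log x)^5x/m)$. Therefore
\[
\sum_{\chi,\psi}\Big|\sum_{n\in\cN}F(n)\Big|\ll x(\log x)^6.
\]
By Lemma \ref{lem:orth}, the set $\cN$ contains $\#\cN/q+o(x/q)$ solutions of \eqref{eq:cong}.

We now consider the $n\notin\cN$. By \cite{CEP},
\[
\Psi(X,z)=X\exp(-(1+o(1))u\log u)
\]
when $u=\log X/\log z\to\infty$ and $z\ge(\log X)^2$. For $z=q^2$ and $\sqrt x\le X\le 2x$, our upper bound on $q$ gives $u\log u\ge(9/8+o(1))\log q$. So only $o(x/q)$ integers $n\le x$ have $q^2$-smooth part exceeding $\sqrt x$. We discard these. We also discard the $n\le x^{9/10}$ and the $n$ with a repeated prime factor above $q^2$.

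Each remaining $n\notin\cN$ has at most three prime factors above $q^2$, and their product exceeds $x^{2/5}$. So $n=mP$ with $P>\max(x^{2/15},P(m))$ and $P_3(m)\le q^2$. The sum of $1/m$ over all such $m$ is
\[
\ll(\log q)(\log_2x)^2=o(\log x).
\]
Each $m$ gives $O(x/(m\log x))$ primes $P$, and so $\#\cN=x+o(x)$.

If $m$ is not regular, then \eqref{eq:linear} has $O(x/(qm\log x))$ solutions $P$, by Brun--Titchmarsh. Together these $m$ contribute $o(x/q)$. By Lemma \ref{lem:regsum}, the regular $m$ contribute $R(x;q,a,b)+o(x/q)$. This proves \eqref{eq:main}. \qed

\section{Distribution of the sum of proper divisors: Proof of Theorem \ref{thm:s}}

Let $\mathcal E_x$ consist of the primes removed in Theorem \ref{thm:main} for the values
\[
Q=2^i\exp\Big(\tfrac13\sqrt{\log x\log_2x}\Big)\le x^\theta,\qquad i\ge0.
\]
Summing over $i$ gives the stated bound on its counting function.

To prove the uniformity, it is enough to consider sequences of pairs $(x,q)$ along which $\log q/\log_2x$ either is bounded or tends to infinity. The first case is \cite[Theorem 1.3]{LPR}, stated at \eqref{eq:LPR}. In the second case, \eqref{eq:main} holds with $b=1$, by Theorems \ref{thm:main} and \ref{thm:every}.

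If $a\equiv1\pmod q$, then $m_0=1$ and $R(x;q,a,1)=\pi(x)$. This is exactly the number of prime solutions, so \eqref{eq:LPR} follows.

If $a\not\equiv1\pmod q$, there are no prime solutions, and $m_0>1$. In this case $R(x;q,a,1)=0$ unless $q$ divides the positive integer $s(m_0)$. That forces $\sigma(m_0)>q$, so $m_0\gg q/\log_2q$. Then
\[
R(x;q,a,1)\ll\frac{x\log_2q}{q\log x}=o\Big(\frac xq\Big),
\]
and \eqref{eq:LPR} again follows. \qed

\subsection{Limits on the range of moduli}\label{subsec:opt}

The exponent $1/6$ in Theorem \ref{thm:s} cannot be raised above $1/2$, whatever exceptional set of relative density zero is allowed. We recall the example from \cite{LPR}. For distinct primes $p,\ell\le\frac13\sqrt x$, we have $s(p\ell)=p+\ell+1<\sqrt x$. So some positive integer below $\sqrt x$ has $\gg\sqrt x/(\log x)^2$ composite preimages up to $x$. Its class is coprime to $q$, and is over-represented, for every prime $q\ge x^{1/2}(\log x)^3$.

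An estimate of the shape of Theorem \ref{thm:mean} cannot reach beyond $x^{1/3}$. Take $x=Q^c$ with $2<c<3$ fixed. Let $f$ be completely multiplicative, with the $f(p)$ independent and uniform on the unit circle for $p\le Q^2$, and with $f(p)=0$ otherwise. Each inner sum in Theorem \ref{thm:mean} has second moment $\gg x$, by Lemma \ref{lem:easy}(i). It has fourth moment at most $x^{2+o(1)}$, by the divisor bound. So its first absolute moment is at least $x^{1/2-o(1)}$. For some $f$, the left side of Theorem \ref{thm:mean} is therefore at least $Q^{3-o(1)}x^{1/2}$, which exceeds $xQ^{3/2}$.

\end{document}
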